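\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\La}{\Lambda}
\newcommand{\bd}{\partial\Lambda}
\newcommand{\cspan}{\overline{\mathrm{span}}}
\newcommand{\ess}{\operatorname{ess}}

\begin{document}
\title{Cuntz-Pimsner models for all ordinal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jones associated $C^*$-correspondences $X_\alpha$ to an ordinal graph $\La$
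and proved that $\cO(X_\alpha)\cong\cO(\La_{\alpha+1})$ under his condition
(C). We remove this hypothesis. For every ordinal graph we compute the kernels
of the connecting maps and the Katsura ideals, and we show that
$\cO(\La_{\alpha+1})$ is the Cuntz-Pimsner algebra of an explicit quotient of
$X_\alpha$. We also show that every ordinal graph algebra can be built from
$c_0(\La_0)$ using only Cuntz-Pimsner algebras and inductive limits. The proofs
rest on a classification of all ideals of $\cO(\La)$, which also gives
necessary and sufficient conditions for Cuntz-Krieger uniqueness and for
simplicity.
\end{abstract}

\maketitle

\section{Introduction}

Much of the structure of Cuntz-Krieger algebras \cite{CK} and graph algebras
\cite{KPR} is governed by cycles. When every cycle of a graph has an entry, a
representation of its algebra is faithful as soon as it is non-zero on each
vertex projection. Szyma\'nski \cite{Sz} extended this to all graphs by adding
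a spectral condition for the cycles without entries, and Hong and Szyma\'nski
\cite{HS} described all primitive ideals. Every graph algebra is also the
Cuntz-Pimsner algebra \cite{P,K1} of a correspondence over a commutative
algebra. For more general categories of paths one tries to iterate this
construction, as is done for $k$-graphs in \cite{DEKQ}.

Ordinal graphs, introduced by Jones in \cite{J1}, are categories whose paths
have ordinal lengths. Their algebras $\cO(\La)$ are instances of Spielberg's
construction \cite{Sp}. The paths shorter than $\omega^\alpha$ form an ordinal
graph $\La_\alpha$, and in \cite{J2} Jones used the paths of length
$\omega^\alpha$ to build a correspondence $X_\alpha$ over $\cO(\La_\alpha)$.
His main result \cite[Theorem 5.3]{J2} assumes a cancellation property called
condition (C). It states that $\cO(\La_\alpha)$ embeds in $\cO(\La)$, that the
Katsura ideal of $X_\alpha$ is generated by the $\alpha$-regular vertices, and
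that the natural representation of $X_\alpha$ is covariant and induces an
isomorphism $\cO(X_\alpha)\cong\cO(\La_{\alpha+1})$. He deduced a Cuntz-Krieger
uniqueness theorem under a stronger condition (S) \cite[Corollary 5.10]{J2}. He
also showed that the connecting maps can fail to be injective without condition
(C) \cite[Proposition 4.6]{J2}.

The purpose of this paper is to settle these questions for all ordinal graphs.
Theorem \ref{thm:main} gives generators for the kernels of the connecting maps
and for the Katsura ideals. It shows that $\cO(X_\alpha)$ always maps onto
$\cO(\La_{\alpha+1})$, identifies the kernel up to Morita equivalence, and
shows that all of Jones's conclusions hold for an explicit quotient of
$X_\alpha$. Theorem \ref{thm:tower} shows that no quotients are needed to build
$\cO(\La)$ itself: it is always a transfinitely iterated Cuntz-Pimsner algebra
over $c_0(\La_0)$. Corollary \ref{cor:cku} replaces condition (S) by a
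condition which is necessary as well as sufficient.

Our method differs from the induction in \cite{J2}, and we use only the
foundational results of that paper. We classify all ideals of $\cO(\La)$ in
Theorem \ref{thm:ideals} and read off the Katsura ideals afterwards. The
feature not seen in directed graphs is that a cycle $g$ permutes the paths
which complete $ggg\cdots$, and the essential spectrum of this permutation
constrains the ideals.

There are related general results for groupoids. Christensen and Neshveyev
\cite{CN} describe the primitive spectrum for amenable, second countable,
Hausdorff \'etale groupoids with abelian isotropy. Gonzales and Hume \cite{GH}
show that for amenable, second countable \'etale groupoids, Hausdorff or not,
ideals are determined by their isotropy fibres. Starling \cite{St} proves
uniqueness theorems for the reduced algebras of left cancellative categories
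modulo the singular ideal. We work directly with the universal algebra and
assume neither countability nor amenability.

Section 2 records the facts we need about Cuntz-Pimsner algebras. Section 3
reviews ordinal graphs and studies their cycles, and section 4 introduces the
correspondences. The main results are in section 5. Their proofs use one
proposition about ideals, which we prove in section 6 together with the
classification.

\section{Preliminaries}

Ordinal addition is left cancellative, and $\mu+\omega^\gamma=\omega^\gamma$
whenever $\mu<\omega^\gamma$. A \emph{multiple} of $\omega^\gamma$ is an
ordinal $\omega^\gamma\cdot\nu$. Every ordinal is uniquely the sum of a
multiple of $\omega^\gamma$ and a \emph{remainder} smaller than
$\omega^\gamma$. By Cantor normal form, every $\ell>0$ can be written uniquely
as $\kappa+\omega^\gamma$ with $\kappa$ a multiple of $\omega^\gamma$. We call
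$\gamma$ the \emph{last exponent} of $\ell$. It is also the last exponent of
$\mu+\ell$ for every $\mu$.

Homomorphisms preserve adjoints, and ideals are closed and two-sided. Let $X$
be a $C^*$-correspondence over $A$ with left action $\varphi$. A representation
$(\psi,\pi)$ of $X$ induces a homomorphism $\psi^{(1)}$ on $\cK(X)$ with
$\psi^{(1)}(\theta_{x,y})=\psi(x)\psi(y)^*$. The elements
$a\in\varphi^{-1}(\cK(X))$ satisfying $\pi(a)=\psi^{(1)}(\varphi(a))$ form an
ideal, and $(\psi,\pi)$ is \emph{covariant on} an ideal $K$ if this ideal
contains $K$. The relative Cuntz-Pimsner algebra $\cO(K,X)$ is universal for
such representations. The \emph{Katsura ideal} is
$J_X=\varphi^{-1}(\cK(X))\cap(\ker\varphi)^\perp$, \emph{covariant} means
covariant on $J_X$, and $\cO(X)=\cO(J_X,X)$. A \emph{gauge action} for
$(\psi,\pi)$ is an action of $\TT$ on $C^*(\psi,\pi)$ in which $z$ fixes
$\pi(A)$ and multiplies $\psi(X)$ by $z$.

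\begin{thm}\label{thm:known}
Let $X$ be a correspondence over $A$ with non-degenerate left action.
\begin{enumerate}
\item If $K\subseteq K'$ are ideals contained in $\varphi^{-1}(\cK(X))$, the
kernel of the canonical surjection $\cO(K,X)\to\cO(K',X)$ is Morita equivalent
to $K'/K$.
\item The map $A\to\cO(X)$ is injective. If $(\psi,\pi)$ has a gauge action and
$\pi$ is injective, there is a surjection $C^*(\psi,\pi)\to\cO(X)$ carrying
$(\psi,\pi)$ to the universal covariant representation.
\item If $A$ is nuclear, so is $\cO(X)$. If in addition $A$ and $X$ are
separable and $A$ and $J_X$ satisfy the UCT, then $\cO(X)$ satisfies the UCT.
\end{enumerate}
\end{thm}

Part (1) holds because $\cO(K,X)$ is the quotient of the Toeplitz algebra by
$\cK(\mathcal FK)$, where $\mathcal F$ is the Fock module \cite{MS,FMR}, and
$\mathcal FK'/\mathcal FK$ is full over $K'/K$. Part (2) is
\cite[Section 4]{K1} and \cite[Proposition 7.14]{K2}. Part (3) is
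\cite[Corollary 7.4, Proposition 8.8]{K1}.

\section{Ordinal Graphs}

\begin{defn}[\cite{J1}]
An \emph{ordinal graph} is a small category $\La$ with a functor $d$ into the
additive monoid of ordinals such that, whenever $\mu\le d(e)$, there is exactly
one factorization $e=pq$ with $d(p)=\mu$. We put
\[
\La^\mu=\{e:d(e)=\mu\},\qquad \La_\alpha=\{e:d(e)<\omega^\alpha\}.
\]
\end{defn}

Thus $\La_0$ is the set of vertices. If $e=pq$, we write $p\le e$ and
$q=p^{-1}e$, and call $p$ an initial segment and $q$ a final segment of $e$.
Any two initial segments of a path are comparable. A set $F\subseteq v\La$ is
\emph{exhaustive} if each path in $v\La$ is comparable with a member of $F$. A
vertex $v$ is \emph{$\alpha$-regular} if $v\La^{\omega^\alpha}$ is finite and
each path in $v\La_\alpha$ is an initial segment of one of its members.

The algebra $\cO(\La)$ is universal for elements $T_e$, $e\in\La$, subject to
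the following relations \cite{Sp,J1}:
\begin{enumerate}
\item[(CK1)] $T_e^*T_e=T_{s(e)}$;
\item[(CK2)] $T_eT_f=T_{ef}$ if $s(e)=r(f)$;
\item[(CK3)] $T_e^*T_f=0$ if $e$ and $f$ are incomparable;
\item[(CK4)] $T_v=\bigvee_{f\in F}T_fT_f^*$ if $F\subseteq v\La$ is finite and
exhaustive.
\end{enumerate}
It is the closed span of the elements $T_pT_q^*$ with $s(p)=s(q)$.

\begin{thm}[{\cite[Proposition 4.20]{J1}, \cite[Theorem 3.2]{J2}}]\label{thm:pres}
One obtains the same algebra by using only the generators for which $d(e)$ is
zero or a power of $\omega$, imposing \textup{(CK2)} only for $d(e)<d(f)$, and
imposing \textup{(CK4)} only for $F=v\La^{\omega^\alpha}$ with $v$
$\alpha$-regular.
\end{thm}

Let $\La^*$ consist of the non-empty totally ordered subsets $x\subseteq\La$
which are closed under initial segments, and let $r(x)$ be the vertex in $x$.
For $s(p)=r(x)$, let $px$ be the set of initial segments of the paths $pe$ with
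$e\in x$. For $p\in x$, let $p^{-1}x=\{e:pe\in x\}$. The \emph{tail class}
$[x]$ consists of those $y$ with $p^{-1}x=q^{-1}y$ for some $p\in x$ and
$q\in y$. A union of tail classes is called \emph{invariant}. The set $\bd$ of
\emph{boundary paths} consists of those $x$ which meet $p\La^{\omega^\alpha}$
whenever $p\in x$ and $s(p)$ is $\alpha$-regular.

\begin{prop}[{\cite[3.5, 3.8, 3.10--3.12, 3.14]{J2}}]\label{prop:basic}
Let $\La$ be an ordinal graph.
\begin{enumerate}
\item If $v$ is $\alpha$-regular, then $v$ is $\beta$-regular for
$\beta<\alpha$, and $s(p)$ is $\alpha$-regular for $p\in v\La_\alpha$.
\item For $\alpha\le\beta$, the assignment $T_e\mapsto T_e$ defines
homomorphisms $\rho_\alpha^\beta:\cO(\La_\alpha)\to\cO(\La_\beta)$ and
$\rho_\alpha:\cO(\La_\alpha)\to\cO(\La)$.
\item There is an action $\Gamma_\alpha$ of $\TT$ on $\cO(\La_{\alpha+1})$ in
which $z$ fixes $T_e$ for $e\in\La_\alpha$ and multiplies $T_e$ by $z$ for
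$e\in\La^{\omega^\alpha}$.
\item The set $\bd$ is invariant, and each $p\bd=\{x\in\bd:p\in x\}$ is
non-empty. There is a representation $\tau$ of $\cO(\La)$ on $\ell^2(\bd)$ with
$\tau(T_p)\xi_x=\xi_{px}$ if $s(p)=r(x)$ and $\tau(T_p)\xi_x=0$ otherwise. In
particular, every $T_p$ is non-zero.
\end{enumerate}
\end{prop}

Let $\cD=\cspan\{T_pT_p^*:p\in\La\}$, a commutative algebra. A character $\chi$
of $\cD$ is determined by the set $\{p:\chi(T_pT_p^*)=1\}$. This set is a
boundary path by the relations, and $\tau$ shows that every boundary path
occurs. We therefore identify $\cD$ with $C_0(\bd)$, so that $T_pT_p^*$ is the
indicator function of $p\bd$.

\begin{lem}\label{lem:diagonal}
An ideal of $\cO(\La)$ which contains no vertex projection $T_v$ meets $\cD$
trivially.
\end{lem}

\begin{proof}
The compact open sets $p\bd\setminus\bigcup_{f\in F}pf\bd$, with
$F\subseteq s(p)\La$ finite, form a base for the topology. If such a set is
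non-empty, then $F$ is not exhaustive by (CK4), so the set contains some
$pe\bd$. Hence an ideal meeting $\cD$ non-trivially contains some
$T_{pe}T_{pe}^*$, and with it $T_{s(e)}$.
\end{proof}

For a representation $\sigma$ of $\cO(\La)$ on $H$, we write $S_e=\sigma(T_e)$,
and for $x\in\La^*$ we put
\[
H_x=\{\xi\in H:S_pS_p^*\xi=\xi\text{ for }p\in x,\ S_p^*\xi=0\text{ for }p\notin x\}.
\]
These subspaces are mutually orthogonal, and $H_x=0$ unless $x\in\bd$. By
(CK1)--(CK3), $S_p$ maps $H_x$ unitarily onto $H_{px}$ when $s(p)=r(x)$.

\begin{defn}
A \emph{cycle} at $v$ is a path $g\in v\La v$ with $d(g)>0$. It is an
\emph{$\alpha$-cycle} if $d(g)\cdot\omega=\omega^\alpha$, that is, if
$\alpha=\beta+1$ and $g\in\La_{\beta+1}\setminus\La_\beta$. For an
$\alpha$-cycle $g$ at $v$, put
\[
g^\omega=\{p:p\le g^n\text{ for some }n\}\in\La^*,\qquad
E(g)=\{f\in\La^{\omega^\alpha}:g^n\le f\text{ for all }n\}.
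\]
The map $f\mapsto gf$ permutes $E(g)$, and $U_g$ denotes the corresponding
unitary on $\ell^2(E(g))$. An \emph{entry} to $g$ is a path in $v\La$
incomparable with $g$. We call $g$ \emph{regular} if $v$ is $\alpha$-regular,
and \emph{primitive} if no shorter cycle $h$ satisfies $h^\omega=g^\omega$. We
write $\cP(\La)$ for the set of primitive cycles which are not regular.
\end{defn}

Every $g^\omega$ equals $h^\omega$ for some primitive $h$. Comparing lengths
gives the following observation, which we use often:
\begin{equation}\label{eq:tri}
\text{a path comparable with every $g^n$ lies in $g^\omega$ or extends a member of $E(g)$.}
\end{equation}

\begin{lem}\label{lem:regular}
For an $\alpha$-cycle $g$ at $v$, the following are equivalent:
\begin{enumerate}
\item $g$ is regular;
\item $g$ has no entry, and $E(g)$ is finite and non-empty;
\item $g^\omega\notin\bd$.
\end{enumerate}
In this case $v\La_\alpha=g^\omega$, $v\La^{\omega^\alpha}=E(g)$, and
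$T_g=\sum_{f\in E(g)}T_{gf}T_f^*$ is a unitary in $T_v\cO(\La)T_v$ with the
same spectrum as $U_g$.
\end{lem}

\begin{proof}
Assume (1). The injection $f\mapsto gf$ of the finite set
$v\La^{\omega^\alpha}$ is a bijection, so this set is $E(g)$. Since it is
exhaustive, (2) follows. Also (3) holds, because $g^\omega\subseteq\La_\alpha$.

Assume (2). By induction on $n$, each path in $v\La$ is comparable with $g^n$.
By \eqref{eq:tri}, $v\La_\alpha=g^\omega$ and $v\La^{\omega^\alpha}=E(g)$,
which gives (1).

Assume (3). There are $p\le g^n$ and $\gamma$ such that $s(p)$ is
$\gamma$-regular and $g^\omega$ contains no path of length
$d(p)+\omega^\gamma$. Then $\gamma\ge\alpha$, so $v=s(p^{-1}g^n)$ is
$\alpha$-regular by Proposition \ref{prop:basic}(1).

The formula for $T_g$ follows from (CK4). The elements $T_fT_{f'}^*$, with
$f,f'$ in a common orbit in $E(g)$, are non-zero matrix units. This gives the
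statement about spectra.
\end{proof}

\begin{lem}\label{lem:primitive}
Let $g$ be a primitive cycle at $v$, and let $p,q\in\La v$. Then
$pg^\omega=qg^\omega$ if and only if $pg^m=qg^n$ for some $m,n\ge0$. In that
case $n-m$ is determined by $p$ and $q$.
\end{lem}

\begin{proof}
Say $g$ is a $(\beta+1)$-cycle, and suppose $pg^\omega=qg^\omega$. Then $p$ and
$q$ are comparable, so we may assume $q=ph$ with $hg^\omega=g^\omega$. As
$h\in g^\omega$, we can write $h=g^jk$ with $k$ a proper initial segment of
$g$, and then $kg^\omega=g^\omega$. If $d(k)\ge\omega^\beta$, then
$k^\omega=g^\omega$, contrary to primitivity. So $kg$ is a member of $g^\omega$
of length $d(g)$. Hence $kg=g$ and $qg=pg^{j+1}$. The converse is clear.
Finally, $pg^m=qg^n$ and $pg^{m'}=qg^{n'}$ give $g^{n+m'}=g^{n'+m}$ by left
cancellation, so $n-m=n'-m'$.
\end{proof}

\begin{prop}\label{prop:twist}
Let $g\in\cP(\La)$ be a cycle at $v$, and let $z\in\TT$.
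\begin{enumerate}
\item There is a representation $\tau_{g,z}$ of $\cO(\La)$ on
$\ell^2([g^\omega])$ and there are vectors $\zeta_p\in\TT\xi_{pg^\omega}$,
$p\in\La v$, such that $\zeta_{pg}=z\zeta_p$ and
$\tau_{g,z}(T_e)\zeta_p=\zeta_{ep}$ whenever $s(e)=r(p)$.
\item Suppose a representation $\sigma$ has a unit vector $\xi$ with
$S_g\xi=z\xi$ and $S_f^*\xi=0$ for all $f\in E(g)$. Then $\sigma$ contains a
copy of $\tau_{g,z}$.
\end{enumerate}
In particular, the spectrum of $T_g$ contains $\TT$.
\end{prop}

\begin{proof}
Each $y\in[g^\omega]$ can be written as $p_yg^\omega$; fix such a $p_y$. Put
$\zeta_p=z^{n-m}\xi_y$ when $pg^m=p_yg^n$. By Lemma \ref{lem:primitive}, these
vectors are well defined, as is the operator which sends $\zeta_p$ to
$\zeta_{ep}$ if $s(e)=r(p)$ and to $0$ otherwise. These operators satisfy
(CK2). They satisfy the other relations because $[g^\omega]\subseteq\bd$ and
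they are partial isometries with the same initial and final projections as the
restrictions of the $\tau(T_e)$. Note that $\tau_{g,z}(T_g)\zeta_v=z\zeta_v$.

In (2), we have $\xi\in H_{g^\omega}$ by \eqref{eq:tri}. Thus
$S_p\xi\in H_{pg^\omega}$, and $\zeta_p\mapsto S_p\xi$ defines an isometry by
Lemma \ref{lem:primitive}. It intertwines $\tau_{g,z}(T_e)$ with $S_e$. Its
range is reducing, since $S_e^*S_p\xi$ is zero unless $e\le pg^n$ for some $n$,
in which case it equals $\bar z^nS_{e^{-1}pg^n}\xi$.
\end{proof}

\section{$C^*$-correspondences}

We recall the construction in \cite[4.1, 4.2, 4.4]{J2}. The Hilbert
$\cO(\La_\alpha)$-module $X_\alpha$ is
$\bigoplus_{f\in\La^{\omega^\alpha}}T_{s(f)}\cO(\La_\alpha)$, and $\delta_f$
denotes the element $T_{s(f)}$ of the summand indexed by $f$. The left action
is given by $\varphi_\alpha(T_e)\delta_f=\delta_{ef}$ and
$\varphi_\alpha(T_e^*)\delta_f=\delta_{e^{-1}f}$, where undefined terms are
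zero. There is a representation $(\psi_\alpha,\rho_\alpha^{\alpha+1})$ of
$X_\alpha$ in $\cO(\La_{\alpha+1})$ with $\psi_\alpha(\delta_f)=T_f$. We write
$J_\alpha$ for the Katsura ideal of $X_\alpha$.

\begin{defn}
An $\alpha$-regular vertex $v$ is \emph{strongly $\alpha$-regular} if
$v\La_\alpha r(g)=\emptyset$ for every $\alpha$-cycle $g$. For a regular cycle
$g$, let $m_g$ be the minimal polynomial of $U_g$. This is the least common
multiple of the polynomials $t^n-1$, where $n$ runs over the sizes of the
orbits in $E(g)$. We evaluate $m_g(T_g)$ with $T_g^0=T_{r(g)}$. Define ideals
of $\cO(\La_\alpha)$ by the following generators:
\begin{align*}
K_\alpha&=\langle T_v:v\text{ is $\alpha$-regular}\rangle,&
M_\alpha&=\langle T_{r(g)}:g\text{ is a regular $\alpha$-cycle}\rangle,\\
K_\alpha'&=\langle T_v:v\text{ is strongly $\alpha$-regular}\rangle,&
N_\alpha&=\langle m_g(T_g):g\text{ is a regular $\alpha$-cycle}\rangle.
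\end{align*}
\end{defn}

Regularity here refers to $\La$, and
$N_\alpha\subseteq M_\alpha\subseteq K_\alpha$. Note that for $\gamma<\alpha$ a
$\gamma$-cycle is regular in $\La_\alpha$ if and only if it is regular in
$\La$, whereas no $\alpha$-cycle is regular in $\La_\alpha$.

\begin{prop}\label{prop:relative}
The representation $(\psi_\alpha,\rho_\alpha^{\alpha+1})$ induces an
isomorphism $\cO(K_\alpha,X_\alpha)\cong\cO(\La_{\alpha+1})$.
\end{prop}

\begin{proof}
If $v$ is $\alpha$-regular, then
$\varphi_\alpha(T_v)=\sum_{f\in v\La^{\omega^\alpha}}\theta_{\delta_f,\delta_f}$.
So $\varphi_\alpha(K_\alpha)\subseteq\cK(X_\alpha)$, and $(\psi,\pi)$ is
covariant on $K_\alpha$ exactly when
\begin{equation}\label{eq:cov}
\pi(T_v)=\sum_{f\in v\La^{\omega^\alpha}}\psi(\delta_f)\psi(\delta_f)^*
\quad\text{for all $\alpha$-regular }v.
\end{equation}
The representation $(\psi_\alpha,\rho_\alpha^{\alpha+1})$ satisfies
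\eqref{eq:cov} and generates $\cO(\La_{\alpha+1})$. Conversely, suppose
$(\psi,\pi)$ satisfies \eqref{eq:cov}. Then the elements $\pi(T_e)$ and
$\psi(\delta_f)$ satisfy the relations of Theorem \ref{thm:pres} for
$\La_{\alpha+1}$. Indeed, the instances of (CK1)--(CK3) involving
$\La^{\omega^\alpha}$ follow from the formulas for the inner product and for
$\varphi_\alpha$, and the new instances of (CK4) are \eqref{eq:cov}.
\end{proof}

Call two regular $\alpha$-cycles $g,h$ \emph{linked} if there is a path
$p\in r(g)\La_\alpha r(h)$. In that case $p\le g^n$ for some $n$ by Lemma
\ref{lem:regular}, and $p^{-1}g^n\in r(h)\La_\alpha r(g)$. So being linked is
an equivalence relation. Let $\mathcal R_\alpha$ be the set of its classes.

\begin{lem}\label{lem:split}
We have $K_\alpha=K_\alpha'\oplus M_\alpha$. If $g$ is a primitive regular
$\alpha$-cycle at $v$, then $T_v\cO(\La_\alpha)T_v$ is generated by $T_g$,
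which is a unitary in this corner with spectrum $\TT$. The ideal $M_\alpha$ is
Morita equivalent to $\bigoplus_{\mathcal R_\alpha}C(\TT)$.
\end{lem}

\begin{proof}
We may assume $\alpha$ is a successor, since otherwise there are no
$\alpha$-cycles. All computations take place in $\cO(\La_\alpha)$. Let $g$ be a
regular $\alpha$-cycle, and suppose $T_w\cO(\La_\alpha)T_{r(g)}\ne0$ for a
vertex $w$. Then there are $p\in w\La_\alpha$ and $q\in r(g)\La_\alpha$ with
$s(p)=s(q)$. As $q\le g^n$ for some $n$, we obtain a path
$p(q^{-1}g^n)\in w\La_\alpha r(g)$. It follows that $K_\alpha'M_\alpha=0$, and
that cycles which are not linked give orthogonal ideals. Linked cycles clearly
give the same ideal.

Let $w$ be $\alpha$-regular. Since $w\La^{\omega^\alpha}$ is finite, there is
$\mu<\omega^\alpha$ such that any two of its members with the same initial
segment of length $\mu$ have the same proper initial segments. The set
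$w\La^\mu$ is finite and exhaustive, so $T_w=\sum_{e\in w\La^\mu}T_eT_e^*$. For
each such $e$, the vertex $s(e)$ is $\alpha$-regular and $s(e)\La_\alpha$ is
totally ordered. If $s(e)$ is not strongly $\alpha$-regular, choose an
$\alpha$-cycle $g$ and $p\in s(e)\La_\alpha r(g)$. Then $g$ is regular and
$\{p\}$ is exhaustive, so $T_{s(e)}=T_pT_p^*\in M_\alpha$. Therefore
$T_w\in K_\alpha'+M_\alpha$.

Now let $g$ be a primitive regular $\alpha$-cycle at $v$. It has no entry, so
$T_g$ is a unitary in the corner. Its spectrum is $\TT$ because
$g\in\cP(\La_\alpha)$. Given $p,q\in v\La_\alpha$ with $s(p)=s(q)$, write
$qe=g^k$. Since $v\La_\alpha=g^\omega$, we have $peg^\omega=g^\omega$, so
$peg^m=g^n$ for some $m,n$. Thus $T_pT_q^*T_g^{k+m}=T_g^n$, and $T_g$ generates
the corner. The last statement follows, since each class in $\mathcal R_\alpha$
contains a primitive cycle.
\end{proof}

\begin{defn}
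Let $B_\alpha=\rho_\alpha(\cO(\La_\alpha))$ and
$Y_\alpha=\cspan\{T_fb:f\in\La^{\omega^\alpha},\,b\in B_\alpha\}$. With the
operations of $\cO(\La)$, this is a correspondence over $B_\alpha$.
\end{defn}

These images of the $X_\alpha$ go back to \cite[Theorem 6.1]{J1}; see the proof
of \cite[Corollary 5.10]{J2}. Passing to a quotient correspondence in order to
restore injectivity is studied in general in \cite{KL}.

We need one more family of correspondences, in which each regular cycle is cut
open. Fix $\beta$. Every path in $\La_{\beta+1}$ is uniquely a product
$f_1\cdots f_nt$ with $n\ge0$, $f_i\in\La^{\omega^\beta}$ and $t\in\La_\beta$.
If this path is a regular $(\beta+1)$-cycle, then $(tf_1)f_2\cdots f_n$ is a
closed walk with edges in $\La^{\omega^\beta}$, and a shortest closed subwalk
is a regular cycle linked to it. So in each class of $\mathcal R_{\beta+1}$ we
may choose one cycle $g=g_1\cdots g_n$ with $g_i\in\La^{\omega^\beta}$ and with
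$s(g_1),\dots,s(g_n)$ distinct.

\begin{defn}\label{def:cut}
A path $f\in\La^{\omega^\beta}$ is \emph{cut} if, for one of the chosen cycles
$g$, we can write $f=pk$ and $g_1=qk$ with $p,q\in\La_\beta$. Let $F_\beta$ be
the set of paths in $\La^{\omega^\beta}$ which are not cut, and put
\[
\La^{(\beta)}=\{f_1\cdots f_nt:n\ge0,\ f_i\in F_\beta,\ t\in\La_\beta\}.
\]
Let $A_{\beta+1}=C^*(T_e:e\in\La^{(\beta)})\subseteq\cO(\La)$, and let
$A_\alpha=B_\alpha$ if $\alpha$ is not a successor. Finally, put
$Z_\alpha=\cspan\{T_fa:f\in F_\alpha,\,a\in A_\alpha\}$.
\end{defn}

\begin{lem}\label{lem:cut}
For every $\beta$ the following hold.
\begin{enumerate}
\item $\La^{(\beta)}$ is a subcategory closed under initial and final segments,
hence an ordinal graph, and $Z_\beta$ is a correspondence over $A_\beta$.
\item $T_e\mapsto T_e$ defines a surjection $\cO(\La^{(\beta)})\to A_{\beta+1}$.
\item A $(\beta+1)$-cycle lies in $\La^{(\beta)}$ if and only if it is not
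regular in $\La$.
\item Let $h$ be a regular $\beta$-cycle of $\La$. Either
$E(h)\subseteq F_\beta$, so that $h$ is regular in $\La^{(\beta)}$, or
$T_h=T_{r(h)}$ in $\cO(\La)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t\in\La_\beta$ and $f\in s(t)\La^{\omega^\beta}$. If $f$ is cut, so is
$tf$. Conversely, suppose $tf=pk$ and $g_1=qk$. Either $p=tp'$ and $f=p'k$, or
$t=pt'$ and $g_1=qt'f$. In both cases $f$ is cut. Thus $tf\in F_\beta$ if and
only if $f\in F_\beta$, which gives (1).

If $f=pk$ is cut as in Definition \ref{def:cut}, then
\begin{equation}\label{eq:single}
s(p)\La^{\omega^\beta}=\{k\},
\end{equation}
because $r(g)\La^{\omega^\beta}=\{g_1\}$. So $p$ has no extension in $F_\beta$,
and $r(f)$ is not $\beta$-regular in $\La^{(\beta)}$. Hence a vertex which is
$\beta$-regular in $\La^{(\beta)}$ is $\beta$-regular in $\La$ and receives the
same paths of length $\omega^\beta$ in both. Now (2) follows from Theorem
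\ref{thm:pres}.

Let $h=f_1\cdots f_nt$ be a $(\beta+1)$-cycle. If some $f_i$ is cut, then
$s(f_i)=s(g_1)$ is $(\beta+1)$-regular, and so is $s(h)$. Conversely, if $h$ is
regular, it is linked to a chosen cycle $g$. Then $pg_1\le h^j$ for some $p$
and $j$. Since $g_1$ is cut, $h\notin\La^{(\beta)}$ by (1). This proves (3).

In (4), suppose $E(h)$ contains a cut path $f=pk$. Every member of $E(h)$
extends $p$, so $E(h)=\{f\}$ by \eqref{eq:single}. Then
$T_h=T_fT_f^*=T_{r(h)}$ by Lemma \ref{lem:regular}.
\end{proof}

\section{Main Results}

\begin{thm}\label{thm:main}
For every ordinal graph $\La$ and every ordinal $\alpha$, the following hold.
\begin{enumerate}
\item $\ker\rho_\alpha=\ker\rho_\alpha^\beta=N_\alpha$ for all $\beta>\alpha$.
Hence $B_\alpha\cong\cO(\La_\alpha)/N_\alpha$ and
$Y_\alpha\cong X_\alpha/X_\alpha N_\alpha$.
\item $J_\alpha$ is generated by $\{T_v:v\text{ is strongly $\alpha$-regular}\}$.
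\item $(\psi_\alpha,\rho_\alpha^{\alpha+1})$ is a covariant representation of
$X_\alpha$.
\item The induced map
$\psi_\alpha\times\rho_\alpha^{\alpha+1}:\cO(X_\alpha)\to\cO(\La_{\alpha+1})$
is surjective, and its kernel is Morita equivalent to
$\bigoplus_{\mathcal R_\alpha}C(\TT)$.
\item The Katsura ideal of $Y_\alpha$ is generated by
$\{T_v:v\text{ is $\alpha$-regular}\}$, and $\cO(Y_\alpha)$ is canonically
isomorphic to $\cO(\La_{\alpha+1})$.
\end{enumerate}
\end{thm}

The proof compares ideals which contain no vertex projection, using the
following invariant.

\begin{defn}
For an ideal $I$ of $\cO(\La)$ and $g\in\cP(\La)$, let
\[
\Sigma_I(g)=\{z\in\TT:\tau_{g,z}(I)=0\}.
\]
A cycle $g\in\cP(\La)$ is \emph{exceptional} if it has no entry and $U_g$ has
finite order. This includes the case in which $g$ has no entry and
$E(g)=\emptyset$.
\end{defn}

\begin{prop}\label{prop:compare}
Let $I$ and $I'$ be ideals of $\cO(\La)$ which contain no vertex projection.
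\begin{enumerate}
\item For $g\in\cP(\La)$, the set $\Sigma_I(g)$ is non-empty. It equals $\TT$
if $g$ is not exceptional, or if the spectrum of $T_g+I$ contains $\TT$.
\item If $\Sigma_{I'}(g)\subseteq\Sigma_I(g)$ for all $g\in\cP(\La)$, then
$I\subseteq I'$.
\end{enumerate}
\end{prop}

We postpone the proof of this proposition to section 6, which uses only the
results of section 3.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with (1). It is enough to treat $I=\ker\rho_\alpha$, since for
$\beta>\alpha$ replacing $\La$ by $\La_\beta$ does not change $N_\alpha$. By
Lemma \ref{lem:regular}, $N_\alpha\subseteq I$, and $I$ contains no vertex
projection. By Proposition \ref{prop:compare}(2), it remains to show
$\Sigma_{N_\alpha}(g)\subseteq\Sigma_I(g)$ for $g\in\cP(\La_\alpha)$.

If $g$ is not regular in $\La$, then Proposition \ref{prop:twist}(2), applied
to $\tau_{g,z}\circ\rho_\alpha$, gives $\Sigma_I(g)=\TT$. Otherwise $g$ is a
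regular $\alpha$-cycle, and each $z\in\Sigma_{N_\alpha}(g)$ satisfies
$m_g(z)=0$. By Lemma \ref{lem:regular}, $z$ is an eigenvalue of $\sigma(T_g)$
for a faithful representation $\sigma$ of $\cO(\La)$. The set $E(g)$ computed
in $\La_\alpha$ is empty, so Proposition \ref{prop:twist}(2) applies to
$\sigma\circ\rho_\alpha$ and gives $z\in\Sigma_I(g)$. This proves (1).

By (1), the remaining statements depend only on $\La_{\alpha+1}$. We therefore
assume $\La=\La_{\alpha+1}$ and write $\rho=\rho_\alpha$.

Next we prove (5). If $v$ is $\alpha$-regular, then
$T_v=\sum_{f\in v\La^{\omega^\alpha}}T_fT_f^*$ in $\cO(\La)$. So $T_v$ acts
compactly on $Y_\alpha$, and $bT_v=0$ whenever $bY_\alpha=0$. Thus
$\rho(K_\alpha)\subseteq J_{Y_\alpha}$, and the inclusion of $Y_\alpha$ in
$\cO(\La)$ is covariant on $\rho(K_\alpha)$. Any representation of $Y_\alpha$
which is covariant on $\rho(K_\alpha)$ satisfies \eqref{eq:cov} after
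composition with $(\psi_\alpha,\rho)$. By Proposition \ref{prop:relative},
$\cO(\La)=\cO(\rho(K_\alpha),Y_\alpha)$. We obtain a canonical surjection
$\Phi:\cO(\La)\to\cO(Y_\alpha)$, which is injective on $B_\alpha$.

Let $g$ be an exceptional cycle. If $g\in\La_\alpha$, then $T_g\in B_\alpha$,
so the spectrum of $\Phi(T_g)$ contains $\TT$. Otherwise $g=f_1\cdots f_nt$
with $n\ge1$, $f_i\in\La^{\omega^\alpha}$ and $t\in\La_\alpha$. The gauge
action of $\cO(Y_\alpha)$ then multiplies $\Phi(T_g)$ by $z^n$. Since
$\Phi(T_g)$ is a unitary in a non-zero corner, its spectrum again contains
$\TT$. Proposition \ref{prop:compare}, with $I=\ker\Phi$ and $I'=0$, shows that
$\Phi$ is injective. By Theorem \ref{thm:known}(1),
$J_{Y_\alpha}=\rho(K_\alpha)$. This proves (5).

For (2), we first claim that for $b\in\cO(\La_\alpha)$,
\begin{equation}\label{eq:kernels}
\rho(b)Y_\alpha=0\iff\varphi_\alpha(b)=0.
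\end{equation}
The implication from right to left is clear. For the other, note that
$\langle\delta_f,\varphi_\alpha(b)\delta_{f'}\rangle$ lies in $\CC T_{s(f)}$,
since this is true for $b=T_pT_q^*$. Its image under $\rho$ is
$T_f^*\rho(b)T_{f'}$, and $\rho(T_{s(f)})\ne0$. The claim follows.

Let $a\in J_\alpha$. If $\varphi_\alpha(a)$ is approximated by sums of
operators $\theta_{x,y}$, then the action of $\rho(a)$ on $Y_\alpha$ is
approximated by the corresponding sums of
$\theta_{\psi_\alpha(x),\psi_\alpha(y)}$. Together with \eqref{eq:kernels},
this gives $\rho(a)\in J_{Y_\alpha}=\rho(K_\alpha)$. Since
$\ker\rho=N_\alpha\subseteq K_\alpha$, we conclude that
$J_\alpha\subseteq K_\alpha=K_\alpha'\oplus M_\alpha$.

If $v$ is strongly $\alpha$-regular and $b\in\ker\varphi_\alpha$, then
$\rho(bT_v)=0$ by \eqref{eq:kernels} and (5). So
$bT_v\in N_\alpha\cap K_\alpha'=0$. Hence $K_\alpha'\subseteq J_\alpha$.

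Suppose $J_\alpha\cap M_\alpha\ne0$. Then $T_vJ_\alpha T_v\ne0$, where $v=r(g)$
for some primitive regular $\alpha$-cycle $g$. By Lemma \ref{lem:split},
$J_\alpha$ contains $u(T_g)$ for some non-zero $u\in C(\TT)$. But
$m_g(T_g)\in\ker\rho\subseteq\ker\varphi_\alpha$, so $um_g=0$ on $\TT$. This is
impossible, as $m_g$ has finitely many zeros. Therefore $J_\alpha=K_\alpha'$,
which is (2).

Finally, (3) and (4) follow from Proposition \ref{prop:relative}, Theorem
\ref{thm:known}(1) and Lemma \ref{lem:split}, since
$K_\alpha/J_\alpha\cong M_\alpha$.
\end{proof}

Condition (C) of \cite[Definition 5.1]{J2} requires that $gf=f$ imply $d(g)=0$
whenever $f\in\La^{\omega^\gamma}$ and $r(f)$ is $\gamma$-regular. The next
corollary recovers \cite[Theorem 5.3]{J2} and shows that its hypothesis is
necessary. The implication from (2) to (1) is essentially
\cite[Proposition 4.6]{J2}.

\begin{cor}
For each $\alpha$, the following are equivalent:
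\begin{enumerate}
\item $\La$ has no regular $\alpha$-cycle;
\item $\rho_\alpha$ is injective;
\item $J_\alpha=K_\alpha$;
\item $\psi_\alpha\times\rho_\alpha^{\alpha+1}$ is an isomorphism.
\end{enumerate}
They hold whenever $\alpha$ is not a successor. They hold for all $\alpha$ if
and only if $\La$ satisfies condition \textup{(C)}.
\end{cor}

\begin{proof}
By Lemma \ref{lem:split}, each of $M_\alpha$ and $N_\alpha$ vanishes exactly
when (1) holds. So the equivalence follows from Theorem \ref{thm:main}. If $g$
is a regular cycle, some power of $g$ fixes a member of $E(g)$, and (C) fails.
Conversely, if $gf=f$ violates (C) with $d(f)=\omega^\gamma$, then $g$ is an
$\alpha$-cycle for some $\alpha\le\gamma$. It is regular by Proposition
\ref{prop:basic}(1).
\end{proof}

Theorem \ref{thm:main} presents $B_{\alpha+1}$ as a quotient of
$\cO(Y_\alpha)$. These quotients disappear if we use the subalgebras $A_\alpha$
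instead.

\begin{thm}\label{thm:tower}
For every ordinal graph $\La$, the algebras $A_\alpha$ form an increasing chain
such that
\begin{enumerate}
\item $A_0\cong c_0(\La_0)$, and $A_\alpha=\cO(\La)$ for all large $\alpha$;
\item $A_\alpha=\overline{\bigcup_{\beta<\alpha}A_\beta}$ for every limit
ordinal $\alpha>0$;
\item the inclusion of $(Z_\alpha,A_\alpha)$ induces an isomorphism
$\cO(Z_\alpha)\cong A_{\alpha+1}$ for every $\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $A_\alpha\subseteq B_\alpha\subseteq A_{\alpha+1}$, only (3) needs proof.
We first show that $A_\alpha$ and $Z_\alpha$ generate $A_{\alpha+1}$. This is
clear unless $\alpha=\beta+1$, in which case we must recover $T_f$ for each cut
$f\in\La^{\omega^\beta}$. In the notation of Definition \ref{def:cut}, and
using $T_gT_g^*=T_{r(g)}$,
\[
T_f=T_pT_q^*T_{g_1}=T_pT_q^*T_gT_{g_1^{-1}g}^*.
\]
The paths $g_2,\dots,g_n$ are not cut. Indeed, if $s(g_i)=s(g_1')$ for a chosen
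cycle $g'$, then $g'$ is linked to $g$, so $g'=g$ and $i=1$. Thus
$T_{g_1^{-1}g}\in A_\alpha$. By Lemmas \ref{lem:cut}(4) and \ref{lem:regular},
$T_g$ either equals $T_{r(g)}$ or lies in the span of $Z_\alpha Z_\alpha^*$.
Hence $T_f\in C^*(A_\alpha,Z_\alpha)$.

Next we construct a gauge action. Put $\La'=\La^{(\alpha)}$, and let $I$ be the
kernel of the surjection $\iota:\cO(\La')\to A_{\alpha+1}$. Let $\cP_1$ consist
of the cycles in $\cP(\La')$ which are regular in $\La$, and let
$\cP_2=\cP(\La')\setminus\cP_1\subseteq\cP(\La)$. For $\gamma<\alpha$,
regularity of a $\gamma$-cycle means the same in $\La'$ and in $\La$. So by
Lemma \ref{lem:cut}(3) and (4), each $h\in\cP_1$ is an $\alpha$-cycle with
$T_h-T_{r(h)}\in I$. Let $I_0\subseteq I$ be the ideal generated by these
differences. For $h\in\cP_1$ we have
$\emptyset\ne\Sigma_I(h)\subseteq\Sigma_{I_0}(h)\subseteq\{1\}$. For
$h\in\cP_2$, Proposition \ref{prop:twist}(2) applied to $\tau_{h,z}\circ\iota$
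gives $\Sigma_I(h)=\TT$. By Proposition \ref{prop:compare}, $I=I_0$. Hence the
action $\Gamma_\alpha$ on $\cO(\La')$ descends to $A_{\alpha+1}$, where it is a
gauge action for $Z_\alpha$.

Theorem \ref{thm:known}(2) now gives a canonical surjection
$\Phi:A_{\alpha+1}\to\cO(Z_\alpha)$ which is injective on $A_\alpha$. Let
$I'=\ker(\Phi\circ\iota)\supseteq I$. This ideal contains no vertex projection,
so $\Sigma_{I'}(h)=\{1\}$ for $h\in\cP_1$. Let $h\in\cP_2$ be exceptional in
$\La'$. If $h\in\La_\alpha$, then $\iota(T_h)\in A_\alpha$; when $\alpha$ is a
successor this uses Lemma \ref{lem:cut}(3). As $h\in\cP(\La)$, the spectrum of
$\Phi(\iota(T_h))$ therefore contains $\TT$. If $h\notin\La_\alpha$, the gauge
action gives the same conclusion, as in the proof of Theorem \ref{thm:main}(5).
By Proposition \ref{prop:compare}, $\Sigma_{I'}(h)=\TT$ for all $h\in\cP_2$,
and then $I'=I$. So $\Phi$ is an isomorphism.
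\end{proof}

\begin{cor}
$\cO(\La)$ is nuclear for every ordinal graph $\La$. It satisfies the UCT if
$\La$ is countable.
\end{cor}

\begin{proof}
Nuclearity follows from Theorems \ref{thm:tower} and \ref{thm:known}(3). If
$\La$ is countable, then all lengths are countable, so $\La=\La_\gamma$ for a
countable $\gamma$. We show by induction that $\cO(\La_\alpha)$ satisfies the
UCT for $\alpha\le\gamma$, using the permanence properties in \cite{RS}. The
ideal $N_\alpha\subseteq M_\alpha$ is type I, so the UCT passes from
$\cO(\La_\alpha)$ to $B_\alpha$. If $v$ is $\alpha$-regular, then
$T_vB_\alpha T_v$ is finite-dimensional, because
$T_f^*B_\alpha T_{f'}\subseteq\CC T_{s(f)}$ for $f,f'\in v\La^{\omega^\alpha}$.
Hence $J_{Y_\alpha}$ is type I, and the UCT passes to
$\cO(\La_{\alpha+1})\cong\cO(Y_\alpha)$. At a limit $\alpha$, the algebra
$\cO(\La_\alpha)$ is the closure of a countable increasing union of copies of
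the $B_\beta$, $\beta<\alpha$.
\end{proof}

We turn to uniqueness theorems.

\begin{defn}
$\La$ satisfies \emph{condition (L)} if it has no exceptional cycle.
Equivalently, for each primitive cycle $g$ without an entry, either $E(g)$ is
finite and non-empty or $g$ permutes $E(g)$ with infinite order.
\end{defn}

For a directed graph all the sets $E(g)$ are empty. Then this is the usual
condition (L), and part (1) below is the theorem of \cite{Sz}.

\begin{cor}\label{cor:cku}
Let $\La$ be an ordinal graph.
\begin{enumerate}
\item A homomorphism $\pi$ on $\cO(\La)$ is injective if and only if
$\pi(T_v)\ne0$ for every vertex $v$ and the spectrum of $\pi(T_g)$ contains
$\TT$ for every exceptional cycle $g$.
\item Condition \textup{(L)} holds if and only if every homomorphism which is
non-zero on all vertex projections is injective.
\item If $\La\ne\emptyset$, then $\cO(\La)$ is simple if and only if condition
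\textup{(L)} holds and, for all $v\in\La_0$ and $x\in\bd$, there is $p\in x$
with $v\La s(p)\ne\emptyset$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Propositions \ref{prop:twist} and \ref{prop:compare}, and
it gives one direction of (2). For the other, let $g$ be an exceptional cycle
at $v$ with $U_g^n=1$, $n\ge1$. Each $x\in v\bd$ contains every power of $g$,
so by \eqref{eq:tri} it equals $g^\omega$ or contains a member of $E(g)$. In
either case $g^nx=x$. Thus $\tau$ annihilates the non-zero element
$T_g^n-T_v$, although it annihilates no vertex projection.

If $\cO(\La)$ is simple, then (L) holds by (2). Moreover, the restriction of
$\tau$ to $\ell^2([x])$ is faithful, so $[x]$ meets every $v\bd$. This is the
second condition in (3). Conversely, under the two conditions a non-zero ideal
$I$ contains some $T_v$. Then every $x\in\bd$ contains a path $p$ with
$T_pT_p^*\in I$. Hence $\cD\subseteq I$ and $I=\cO(\La)$.
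\end{proof}

By (2) and \cite[Corollary 5.10]{J2}, condition (S) implies condition (L).
Condition (S) also implies (C) \cite[Lemma 5.9]{J2}, so the next example shows
that (L) is strictly weaker than (S).

\begin{example}
Let $u$ be a permutation of a set $E$ with at least two elements. Let $\La$ be
the monoid generated by $E$ and an element $e$, subject to $ef=u(f)$ for
$f\in E$. Its elements are the words $f_1\cdots f_ne^k$, and giving such a word
length $\omega\cdot n+k$ makes $\La$ an ordinal graph with one vertex. The only
primitive cycle without an entry is $e$. We have $E(e)=E$, and $U_e$ is given
by $u$. So $\cO(\La)$ is simple exactly when $E$ is finite or $u$ has infinite
order.

Suppose $u$ has two orbits, of sizes $2$ and $3$. Then (L) holds and (C) fails.
The kernel of $\rho_1$ on $\cO(\La_1)=C(\TT)$ consists of the functions
vanishing at the four roots of $m_e(t)=(t+1)(t^3-1)$, so $B_1\cong\CC^4$. Here
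$J_1=0$, and $\cO(Y_1)\cong\cO(\La)$ is the Cuntz algebra $\cO_5$. The tower of
Theorem \ref{thm:tower} cuts $e$, and has $A_1=\CC$ and $Z_1=\CC^5$.

If $E$ is infinite, Theorem \ref{thm:ideals} below shows that the proper ideals
of $\cO(\La)$ correspond to the closed subsets of $\TT$ containing the
essential spectrum of $U_e$.
\end{example}

\section{Ideal Structure}

In this section we classify the ideals of $\cO(\La)$ and prove Proposition
\ref{prop:compare}. The main step is Proposition \ref{prop:aperiodic}. Its
proof combines a transfinite version of the Wold decomposition with two
familiar ideas. The first is averaging over initial segments, as in the proof
that the groupoids of \cite{R} are amenable. The second is compression by a
path which does not overlap itself, as in \cite{CK}.

Fix an irreducible representation $\sigma$ of $\cO(\La)$ on $H$. Infinite sums
of operators are taken in the strong topology. Define projections
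\[
P_\mu=\sum_{p\in\La^\mu}S_pS_p^*,\qquad
Q_\ell=\Big(\bigwedge_{\mu<\ell}P_\mu\Big)-P_\ell\quad(\ell>0)
\]
in the commutative algebra $\sigma(\cD)''$. The $P_\mu$ decrease from $P_0=1$
and vanish for large $\mu$. Transfinite induction gives
$1-P_\mu=\sum_{0<\ell\le\mu}Q_\ell$, so the $Q_\ell$ sum to $1$. The relations
give $P_\mu S_e=S_e$ for $\mu\le d(e)$, and $P_{d(e)+\mu}S_e=S_eP_\mu$ for all
$\mu$. Therefore
\begin{equation}\label{eq:shift}
Q_\ell S_e=0\quad(\ell\le d(e)),\qquad Q_{d(e)+\ell}S_e=S_eQ_\ell\quad(\ell>0).
\end{equation}
It follows that the sum of the $Q_\ell$ over all $\ell$ with a given last
exponent commutes with every $S_e$. By irreducibility, there is a single
ordinal $\gamma$ such that the projections
\[
R_\kappa=Q_{\kappa+\omega^\gamma},\qquad\kappa\text{ a multiple of }\omega^\gamma,
\]
sum to $1$. We fix this $\gamma$. Then $P_\mu=1$ for $\mu<\omega^\gamma$, and
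$S_k^*R_0=0$ for $k\notin\La_\gamma$. Write $\bar d(e)$ for the remainder of
$d(e)$ on division by $\omega^\gamma$.

Let $\cE\subseteq\La$ be finite. We call a set $\Theta$ of ordinals a
\emph{window} for $\cE$ if it has the following form.
\begin{enumerate}
\item[(a)] If $\gamma=0$, then $\Theta=\{0\}$.
\item[(b)] If $\gamma>0$ is a limit, then $\Theta=\{\omega^\beta\}$, where
$\beta<\gamma$ and $\bar d(e)<\omega^\beta$ for all $e\in\cE$.
\item[(c)] If $\gamma=\beta+1$, then $\Theta=\{\omega^\beta\cdot n:m<n\le m+N\}$,
where $m,N$ are positive integers and $\bar d(e)<\omega^\beta\cdot m$ for all
$e\in\cE$.
\end{enumerate}
Given a window, put $\Omega_v=\{p\in\La v:\bar d(p)\in\Theta\}$. Let $L_e$ be
the partial isometry on $\ell^2(\La)$ with $L_e\xi_p=\xi_{ep}$ if $s(e)=r(p)$
and $L_e\xi_p=0$ otherwise.

\begin{lem}\label{lem:average}
For finite $\cE\subseteq\La$ and $\varepsilon>0$, there are a window $\Theta$
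for $\cE$ and an isometry
\[
V:H\to\bigoplus_{v\in\La_0}\ell^2(\Omega_v)\otimes S_vR_0H\subseteq\ell^2(\La)\otimes H
\]
such that $\|(L_e\otimes1)V-VS_e\|<\varepsilon$ and
$\|(L_e^*\otimes1)V-VS_e^*\|<\varepsilon$ for all $e\in\cE$.
\end{lem}

\begin{proof}
Define $W_\mu\eta=\sum_{p\in\La^\mu}\xi_p\otimes S_p^*\eta$. These operators
have orthogonal ranges and satisfy
\[
W_\mu^*W_\mu=P_\mu,\qquad(L_e\otimes1)W_\mu=W_{d(e)+\mu}S_e.
\]
For $\theta<\omega^\gamma$, put $V_\theta=\sum_\kappa W_{\kappa+\theta}R_\kappa$.
Since $R_\kappa\le P_{\kappa+\theta}$, the $V_\theta$ are isometries with
orthogonal ranges. For a window $\Theta$, let
\[
V=|\Theta|^{-1/2}\sum_{\theta\in\Theta}V_\theta.
\]
If $d(p)=\kappa+\theta$, then $S_p^*R_\kappa=R_0S_p^*$ by \eqref{eq:shift}. So
the isometry $V$ maps into the stated subspace.

Let $e\in\cE$. If $\kappa>0$, then $d(e)+\kappa$ is a multiple of
$\omega^\gamma$, and $S_eR_\kappa=R_{d(e)+\kappa}S_e$. For $\kappa=0$ we have
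$S_eR_0=R_{\kappa'}S_e$, where $d(e)=\kappa'+\bar d(e)$. Consequently,
\[
(L_e\otimes1)V_\theta=V_\theta S_e(1-R_0)+V_{\bar d(e)+\theta}S_eR_0.
\]
In cases (a) and (b) we have $\bar d(e)+\theta=\theta$ for $\theta\in\Theta$,
so $(L_e\otimes1)V=VS_e$. In case (c) there is $j<m$ with
$\bar d(e)+\omega^\beta\cdot n=\omega^\beta\cdot(j+n)$ for all $n\ge1$. Hence
$\|(L_e\otimes1)V-VS_e\|\le\sqrt{2m/N}$, which is less than $\varepsilon$ for
large $N$.

To handle adjoints, we check that
$(L_eL_e^*\otimes1)W_{\kappa+\theta}R_\kappa=W_{\kappa+\theta}S_eS_e^*R_\kappa$
for $\theta\in\Theta$. Since $\bar d(e)\le\theta$, either
$d(e)\le\kappa+\theta$ or $d(e)\ge\kappa+\omega^\gamma$. In the first case,
both sides retain exactly the terms of $W_{\kappa+\theta}$ with $e\le p$. In
the second, both sides vanish. Thus $(L_eL_e^*\otimes1)V=VS_eS_e^*$, and
likewise $(L_{s(e)}\otimes1)V=VS_{s(e)}$. It follows that
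\[
(L_e^*\otimes1)V-VS_e^*=(L_e^*\otimes1)\big(VS_e-(L_e\otimes1)V\big)S_e^*,
\]
which gives the second estimate.
\end{proof}

\begin{lem}\label{lem:small}
Suppose $H_{h^\omega}=0$ for every cycle $h$. Let $v$ be a vertex with
$S_vR_0\ne0$. Let $G\subseteq v\La\setminus\La_\gamma$ be finite, and let $G'$
be a finite set of $\gamma$-cycles at $v$. Then there is a projection
$c\in\cD$ with $c\le T_v$ and $\sigma(c)\ne0$ such that $T_k^*c=0$ for $k\in G$
and $cT_hc=0$ for $h\in G'$.
\end{lem}

\begin{proof}
Fix a unit vector $\xi\in S_vR_0H$. If $G'$ is empty, put $w=v$. Otherwise
$\gamma=\beta+1$. For $h\in G'$, let $h_n$ be the member of $h^\omega$ of
length $\omega^\beta\cdot n$. The projections $S_{h_n}S_{h_n}^*R_0$ decrease,
and by \eqref{eq:tri} the range of their limit lies in $H_{h^\omega}=0$. So for
large $n$,
\[
\sum_{h\in G'}\|S_{h_n}^*\xi\|^2<1=\sum_{w\in v\La^{\omega^\beta\cdot n}}\|S_w^*\xi\|^2.
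\]
We can therefore choose $w\in v\La^{\omega^\beta\cdot n}$ with $S_w^*\xi\ne0$
and $w\notin h^\omega$ for all $h\in G'$. If $w$ and $hw$ were comparable, then
$w\le hw$ by length. This would give $w\le h^jw$ for all $j$, and so
$w\in h^\omega$. Hence $T_w^*T_hT_w=0$ for $h\in G'$.

In either case, put $c=T_wT_w^*\prod_{k\in G}(T_v-T_kT_k^*)$. Then
$\sigma(c)\xi=S_wS_w^*\xi\ne0$, and the other properties are immediate.
\end{proof}

\begin{prop}\label{prop:aperiodic}
Suppose $H_{h^\omega}=0$ for every cycle $h$. If $I$ is an ideal with
$I\cap\cD\subseteq\ker\sigma$, then $I\subseteq\ker\sigma$.
\end{prop}

\begin{proof}
By density, it suffices to prove $\|\sigma(a)\|\le\|a+I\|$ for a finite sum
$a=\sum_i\lambda_iT_{e_i}T_{f_i}^*$. Let $\cE$ consist of the $e_i$ and $f_i$,
put $\tilde a=\sum_i\lambda_iL_{e_i}L_{f_i}^*$, and fix $\varepsilon>0$. Lemma
\ref{lem:average} gives a window and an isometry $V$ with
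$\|V^*(\tilde a\otimes1)V-\sigma(a)\|<\varepsilon$. The spaces $S_vR_0H$ are
mutually orthogonal. So there are a vertex $v$ with $S_vR_0\ne0$, a finite set
$F\subseteq\Omega_v$, and unit vectors $u_1,u_2\in\ell^2(F)$ such that
\[
|\langle\tilde au_1,u_2\rangle|>\|\sigma(a)\|-\varepsilon.
\]
Let $F'=F\cup\{e^{-1}p:e\in\cE,\,p\in F,\,e\le p\}$. We make two observations.

First, if $e=pk$ with $e\in\cE$, $p\in F$ and $d(k)>0$, then
$k\notin\La_\gamma$. Otherwise we would have
$\bar d(e)=\bar d(p)+d(k)>\bar d(p)$, contrary to the definition of a window.

Second, if $p'=q'h$ with $p',q'\in F'$ and $0<d(h)<\omega^\gamma$, then $h$ is
a $\gamma$-cycle at $v$. Indeed, $h\in v\La v$ and
$\bar d(p')=\bar d(q')+d(h)$. In case (a) there is no such $h$. For the other
cases, note that $\bar d(ek)$ is $\bar d(k)$ if $k\notin\La_\gamma$, and is
$\bar d(e)+d(k)$ if $k\in\La_\gamma$. In case (b) it follows that $\bar d$
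equals $\omega^\beta$ on all of $F'$, so again there is no such $h$. In case
(c) it follows that $\bar d$ maps $F'$ to finite multiples of $\omega^\beta$.
So $d(h)$ is a non-zero finite multiple of $\omega^\beta$, as required.

Apply Lemma \ref{lem:small} to the paths $k$ in the first observation, together
with all paths $h$ of positive length such that $p'=q'h$ for some
$p',q'\in F'$. The resulting projection $c$ satisfies
\[
T_e^*T_pc=\begin{cases}T_{e^{-1}p}c&e\le p\\0&\text{otherwise}\end{cases}
\qquad\text{and}\qquad
cT_{q'}^*T_{p'}c=\begin{cases}c&p'=q'\\0&\text{otherwise}\end{cases}
\]
for $e\in\cE$, $p\in F$ and $p',q'\in F'$. Hence
$(T_qc)^*a(T_pc)=\langle\tilde a\xi_p,\xi_q\rangle c$ for $p,q\in F$. The
elements $b_j=\sum_{p\in F}u_j(p)T_pc$ therefore satisfy $b_j^*b_j=c$ and
$b_2^*ab_1=\langle\tilde au_1,u_2\rangle c$. Since $c\in\cD$ and
$\sigma(c)\ne0$, we have $c\notin I$. Thus
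\[
\|a+I\|\ge|\langle\tilde au_1,u_2\rangle|>\|\sigma(a)\|-\varepsilon.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:periodic}
If $g\in\cP(\La)$ and $H_{g^\omega}\ne0$, then $\sigma$ is equivalent to
$\tau_{g,z}$ for some $z\in\TT$.
\end{lem}

\begin{proof}
The operator $S_g$ restricts to a unitary on $H_{g^\omega}$. Let $M\ne0$ be a
closed subspace reducing this unitary, and let $M'$ be the closed span of the
spaces $S_pM$, $p\in\La r(g)$. Since $S_pM=S_{pg^n}M\subseteq H_{pg^\omega}$,
the space $M'$ reduces $\sigma$, as in Proposition \ref{prop:twist}. So $M'=H$.
By Lemma \ref{lem:primitive}, each $S_pM$ either equals $M$ or is orthogonal to
$H_{g^\omega}$. Hence $M=H_{g^\omega}$. By the spectral theorem,
$H_{g^\omega}$ is one-dimensional, and Proposition \ref{prop:twist}(2) applies.
\end{proof}

From now on $\sigma$ is no longer fixed. Choose $\mathcal C\subseteq\cP(\La)$
so that the $g^\omega$, $g\in\mathcal C$, represent each tail class of the form
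$[h^\omega]\subseteq\bd$ exactly once. For an ideal $I$, let $C_I\subseteq\bd$
be the closed set on which all members of $I\cap\cD$ vanish. It is invariant,
because the maps $c\mapsto T_pcT_p^*$ and $c\mapsto T_p^*cT_p$ preserve
$I\cap\cD$.

\begin{defn}
Let $C\subseteq\bd$ be closed and invariant. For $g\in\cP(\La)$, put
\[
E_C(g)=\{f\in E(g):C\cap f\bd\ne\emptyset\},
\]
which is a union of orbits. Let $\ess_C(g)=\TT$ if $C$ meets
$r(g)\bd\setminus g\bd$. Otherwise let $\ess_C(g)$ be the essential spectrum of
$U_g$ on $\ell^2(E_C(g))$, which is empty if $E_C(g)$ is finite.

An \emph{admissible pair} $(C,\Sigma)$ consists of such a set $C$ and closed
sets $\Sigma(g)\subseteq\TT$, $g\in\mathcal C$, satisfying the following. If
$g^\omega\notin C$, then $\Sigma(g)$ is empty. If $g^\omega\in C$, then
$\Sigma(g)$ is non-empty and contains $\ess_C(g)$.
\end{defn}

\begin{lem}\label{lem:sigma}
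Let $\sigma$ be a representation on $H$ with kernel $I$, and let
$g\in\cP(\La)$ be a cycle at $v$.
\begin{enumerate}
\item A point $z\in\TT$ lies outside $\Sigma_I(g)$ if and only if there are
$\varepsilon>0$ and a finite set $F\subseteq E(g)$ such that
\begin{equation}\label{eq:gap}
\|S_g\eta-z\eta\|^2+\sum_{f\in F}\|S_f^*\eta\|^2\ge\varepsilon\|\eta\|^2
\end{equation}
for all $\eta\in S_vH$. In particular, $\Sigma_I(g)$ is closed.
\item There are $\varepsilon$ and $F$ such that \eqref{eq:gap} holds on
$\bigoplus_{f\in E(g)}S_fH$ if and only if $z$ is outside the essential
spectrum of $U_g$ on $\ell^2(E_{C_I}(g))$.
\item If $g^\omega\notin C_I$, then $\Sigma_I(g)$ is empty. Otherwise it is
non-empty and contains $\ess_{C_I}(g)$.
\end{enumerate}
\end{lem}

\begin{proof}
Inequality \eqref{eq:gap} on $S_vH$ says that
\[
(T_g-zT_v)^*(T_g-zT_v)+\sum_{f\in F}T_fT_f^*\ge\varepsilon T_v
\]
in $\cO(\La)/I$. This fails in $\tau_{g,z}$ at the vector $\zeta_v$, so it
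implies $z\notin\Sigma_I(g)$. If no such $\varepsilon$ and $F$ exist, there is
a net of unit vectors $\eta_i\in S_vH$ with $S_g\eta_i-z\eta_i\to0$ and
$S_f^*\eta_i\to0$ for each $f\in E(g)$. A weak$^*$ cluster point of their
vector states is a state vanishing on $I$. Its GNS representation annihilates
$I$ and contains $\tau_{g,z}$ by Proposition \ref{prop:twist}(2). This proves
(1).

For (2), note that $S_f\ne0$ exactly when $C_I$ meets $f\bd$. The members of an
orbit $O\subseteq E_{C_I}(g)$ have a common source $w$. The map
$\xi_f\otimes\eta\mapsto S_f\eta$ identifies $\ell^2(O)\otimes S_wH$ with
$\bigoplus_{f\in O}S_fH$ and carries $U_g\otimes1$ to $S_g$. So \eqref{eq:gap}
holds on the stated subspace exactly when
$(U_g-z)^*(U_g-z)+1_F\ge\varepsilon$ on $\ell^2(E_{C_I}(g))$, where $1_F$
denotes multiplication by the indicator function of $F$. This fails for all
$\varepsilon$ and $F$ exactly when $U_g$ has a weakly null net of approximate
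unit eigenvectors for $z$. Weyl's criterion gives (2).

For (3), the algebra $\cD$ acts on $\zeta_v$ by evaluation at $g^\omega$, which
gives the first claim. Suppose $g^\omega\in C_I$, and extend this evaluation to
a state of $\cO(\La)/I$. In its GNS representation, $T_g$ acts as a unitary on
the non-zero space $H_{g^\omega}$. By (1) applied to that representation, each
point in the spectrum of this unitary lies in $\Sigma_I(g)$.

If $C_I$ meets $v\bd\setminus g\bd$, take a unit vector $\eta$ in the range of
$S_v-S_gS_g^*$. The vectors $S_g^n\eta$ are orthonormal and are annihilated by
$S_f^*$ for every $f\in E(g)$. For any $z$, the vectors
$N^{-1/2}\sum_{n<N}\bar z^nS_g^n\eta$ violate \eqref{eq:gap} when $N$ is large.
So $\Sigma_I(g)=\TT$. In the remaining case,
$\ess_{C_I}(g)\subseteq\Sigma_I(g)$ by (1) and (2).
\end{proof}

\begin{thm}\label{thm:ideals}
For every ordinal graph $\La$, the map $I\mapsto(C_I,\Sigma_I)$ is a bijection
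from the ideals of $\cO(\La)$ onto the admissible pairs. Moreover,
$I\subseteq I'$ if and only if $C_{I'}\subseteq C_I$ and
$\Sigma_{I'}(g)\subseteq\Sigma_I(g)$ for all $g\in\mathcal C$.
\end{thm}

\begin{proof}
The pair $(C_I,\Sigma_I)$ is admissible by Lemma \ref{lem:sigma}, and the map
clearly reverses inclusions. Suppose $C_{I'}\subseteq C_I$ and
$\Sigma_{I'}(g)\subseteq\Sigma_I(g)$ for $g\in\mathcal C$. Let $\sigma$ be an
irreducible representation which annihilates $I'$. Then
$I\cap\cD\subseteq I'\cap\cD\subseteq\ker\sigma$. If every $H_{h^\omega}$ is
zero, Proposition \ref{prop:aperiodic} gives $\sigma(I)=0$. Otherwise
$H_{g^\omega}\ne0$ for some $g\in\mathcal C$, so $\sigma$ is equivalent to some
$\tau_{g,z}$ by Lemma \ref{lem:periodic}. Then
$z\in\Sigma_{I'}(g)\subseteq\Sigma_I(g)$, and again $\sigma(I)=0$. Hence
$I\subseteq I'$. In particular, the map is injective.

Now let $(C,\Sigma)$ be admissible. Put
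$C'=C\setminus\bigcup_{g\in\mathcal C}[g^\omega]$ and
\[
\sigma=\tau|_{\ell^2(C')}\oplus\bigoplus_{g\in\mathcal C}\ \bigoplus_{z\in\Sigma(g)}\tau_{g,z},
\qquad I=\ker\sigma.
\]
Then $H=\bigoplus_{x\in C}H_x$ with every summand non-zero, so $C_I=C$. Clearly
$\Sigma(g)\subseteq\Sigma_I(g)$, and both sets are empty if $g^\omega\notin C$.

Suppose $g^\omega\in C$ and $z\in\TT\setminus\Sigma(g)$. Then
$z\notin\ess_C(g)$, so every $x\in C$ with range $v=r(g)$ contains $g$. By
invariance it contains every $g^n$. By \eqref{eq:tri},
\[
S_vH=H_{g^\omega}\oplus\bigoplus_{f\in E(g)}S_fH,
\]
and both $H_{g^\omega}$ and its complement in $S_vH$ reduce $S_g$ and each
$S_fS_f^*$. On $H_{g^\omega}$, the operator $S_g$ is a unitary with spectrum
$\Sigma(g)$, so \eqref{eq:gap} holds there for small $\varepsilon$. On the
complement it holds for suitable $\varepsilon$ and $F$ by Lemma
\ref{lem:sigma}(2). Thus $z\notin\Sigma_I(g)$ by Lemma \ref{lem:sigma}(1), and
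$\Sigma_I=\Sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
By Lemma \ref{lem:diagonal}, $C_I=C_{I'}=\bd$. So (2) follows from Theorem
\ref{thm:ideals}. By Lemma \ref{lem:sigma}, $\Sigma_I(g)$ is non-empty and
contains $\ess_{\bd}(g)$. If $g$ has an entry $e$, then
$e\bd\subseteq r(g)\bd\setminus g\bd$, so $\ess_{\bd}(g)=\TT$. If $U_g$ has
infinite order, then $E_{\bd}(g)=E(g)$ contains an infinite orbit or finite
orbits of unbounded size. In either case the essential spectrum of $U_g$ is
$\TT$.

Finally, let $g$ be exceptional with $U_g^n=1$, $n\ge1$, and suppose the
spectrum of $T_g+I$ contains $\TT$. Take a representation with kernel $I$. Then
$S_g$ is a unitary on $S_{r(g)}H$ with spectrum $\TT$, so each $z\in\TT$ has a
sequence of approximate unit eigenvectors $\eta_i$. For $f\in E(g)$ we have
$g^nf=f$, so $S_f^*S_g^n=S_f^*$ and $(1-z^n)S_f^*\eta_i\to0$. By Lemma
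\ref{lem:sigma}(1), $\Sigma_I(g)$ contains every $z$ with $z^n\ne1$. Since it
is closed, it equals $\TT$.
\end{proof}

\end{document}
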